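\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\dbE{\mathbb{E}}
\def\dbP{\mathbb{P}}
\def\dbR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\1{\mathbf{1}}
\def\pa{\partial}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Pricing Theorems for the Passport Option on Several Assets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain optimal strategies in closed form for passport options on several
Black--Scholes assets. When each position has its own limit, the rule ``short
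every asset when ahead, long every asset when behind'' is exactly optimal for
all sufficiently short maturities if and only if no correlation is negative.
The price is then given by a lookback option on the basket. The rule is
optimal for every maturity if the assets are independent, or if there are two
of them with non-negative correlation, but it can fail for four positively
correlated assets. Under a limit on the total position, we solve the problem
for two assets with equal volatilities and any correlation in $(-1,1)$.
\end{abstract}

\section{Introduction}

The passport option was introduced by Hyer, Lipton-Lifschitz \& Pugachevsky
\cite{HLP} as an insurance on a trading account. Its holder trades within
prescribed limits, keeps the final balance if it is positive, and owes nothing
otherwise. The seller does not know which strategy will be used, and therefore
faces an account whose volatility is uncertain. The price is
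$$
\sup_q\ \dbE\Big[\Big(x+\int_0^T q_t\cdot dS_t\Big)^+\Big],
$$
where $S$ is the vector of discounted asset prices and the position $q$ takes
values in a given convex set.

For a single asset the problem is well understood. It is optimal to be short
when the balance is positive and long when it is negative. This was obtained
from the Hamilton--Jacobi--Bellman equation in \cite{HLP,AAB}, and by
probabilistic methods by Henderson \& Hobson \cite{HH}, Shreve \&
Ve\v{c}e\v{r} \cite{SV} and Delbaen \& Yor \cite{DY}. In particular,
\cite{HH} uses local time to reduce the price to that of a lookback option.

Much less is known for several assets. Ahn, Penaud \& Wilmott \cite{APW}
derived the Hamilton--Jacobi--Bellman equation and showed that only extreme
positions need to be considered. Kampen \& Ve\v{c}e\v{r} \cite{KV} study
comparison results for parabolic equations with convex data, and discuss their
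use for options on trading accounts. Teichmann \& Wutte \cite{TW} consider a
limit on the total position. They treat independent assets in discrete time
and approach the general case by machine learning. They describe the problem
with more than one asset as open, and point out that no optimal strategy has
been found in closed form even for two correlated Black--Scholes assets.

In this paper we find such strategies in continuous time. Suppose first that
the limits are $|q^i|\le1$, and let $I=S^1+\dots+S^d$. Theorem \ref{t.main}
states that the price is
\begin{equation}\label{e.intro}
x^++\frac12\,\dbE\Big[\Big(\max_{t\le T}I_t-I_0-|x|\Big)^+\Big]
\end{equation}
for every maturity, both for any number of independent assets and for two
non-negatively correlated ones. The volatilities are arbitrary. In a general
market, \eqref{e.intro} is the price for all sufficiently short maturities if
and only if all correlations are non-negative. An example with four assets
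shows that the restriction on the maturity cannot be dropped. For the limit
$|q^1|+|q^2|\le1$ of \cite{TW} and equal volatilities, Theorem \ref{t.total}
states that one should always trade the more expensive asset, whatever the
correlation and the maturity. The cases that we do not solve are listed in
Remark \ref{r.open}.

The difficulty is that a position affects the covariance of the account with
the assets as well as its variance. Indeed, the diffusion matrices of the
account and the assets under two different positions are never ordered. We
start from the local time reduction of \cite{HH}, and verify that the
candidate price is a supermartingale under every strategy. This comes down to
a monotonicity property of a hitting probability with respect to the initial
prices. For independent assets we prove it together with a convexity property,
each of which implies the other. For two assets we use a coupling by time
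change, an idea that goes back to Hajek \cite{Hajek} and is used for one asset
in \cite{HH}. For short maturities we study a boundary layer.

Section \ref{s.model} describes the contract and Section \ref{s.local} the
candidate strategies. A criterion for their optimality is derived in Section
\ref{s.hit}. Section \ref{s.main} contains the main results and their proofs.
The example with four assets is constructed in the Appendix.

\subsection{Notation}

\noindent
$\bullet$\hspace{5pt} $\cO=(0,\infty)^d$, $\1=(1,\dots,1)$, and the $e_i$ are
the coordinate vectors.\\
$\bullet$\hspace{5pt} $\sgn(x)=1$ for $x>0$ and $\sgn(x)=-1$ for $x\le0$.\\
$\bullet$\hspace{5pt} $\pa_i=\pa/\pa s_i$, $D_i=s_i\pa_i$, and $\nabla$ is
the gradient in $s$.\\
$\bullet$\hspace{5pt} $c$ is the covariance matrix of the returns, and $A(s)$
is the matrix with entries $c_{ij}s_is_j$.\\
$\bullet$\hspace{5pt} $V$ is the price; see \eqref{e.price}.\\
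$\bullet$\hspace{5pt} $N$, $U$ and $P$ are defined in \eqref{e.NUP}, and
$\cA^k$ and $h$ in \eqref{e.A} and \eqref{e.h}.

\section{The passport option of Hyer, Lipton-Lifschitz \& Pugachevsky
\cite{HLP}}
\label{s.model}

Let $W$ be a $d$-dimensional Brownian motion in a filtration satisfying the
usual conditions. All amounts are discounted, and $\dbP$ is the risk neutral
measure. The asset prices satisfy
$$
dS^i_t=S^i_t\,\sigma_i\cdot dW_t,\qquad S_0=s\in\cO,
$$
with constant vectors $\sigma_i\in\dbR^d$. We assume that the matrix
$c_{ij}:=\sigma_i\cdot\sigma_j$ is positive definite. A strategy is a
predictable process $q$ with values in $K$, where $K$ is one of the sets
$$
K_\infty:=[-1,1]^d,\qquad K_1:=\Big\{k\in\dbR^d:\ \sum_i|k_i|\le1\Big\}.
$$
Limits of the form $|q^i|\le l_i$ reduce to $K_\infty$ by rescaling $s$. The
account and the price of the option are
\begin{equation}\label{e.price}
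X_t=x+\int_0^tq_u\cdot dS_u,\qquad V(T,x,s):=\sup_q\dbE[X_T^+].
\end{equation}
Let $L$ be the local time of $X$ at zero. Tanaka's formula reads
\begin{equation}\label{e.tanaka}
d|X_t|=-k_t\cdot dS_t+dL_t,\qquad k_t:=-\sgn(X_t)\,q_t\in K.
\end{equation}
The stochastic integrals are square integrable martingales, so that
\begin{equation}\label{e.local}
\dbE[X_T^+]=\tfrac12\big(x+\dbE|X_T|\big)=x^++\tfrac12\dbE[L_T].
\end{equation}

\section{The local time approach of Henderson \& Hobson \cite{HH}}
\label{s.local}

A \emph{basket} is a Borel map $\kappa:\cO\to K$. For $y\ge0$ we set
\begin{equation}\label{e.NUP}
\begin{gathered}
N_t:=\int_0^t\kappa(S_u)\cdot dS_u,\qquad N^*_t:=\max_{u\le t}N_u,\\
U(t,y,s):=\dbE[(N_t^*-y)^+],\qquad P(t,y,s):=\dbP(N^*_t\ge y).
\end{gathered}
\end{equation}
The candidate strategy is to be short the basket when ahead and long when
behind:
\begin{equation}\label{e.rule}
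q_t=-\sgn(X_t)\,\kappa(S_t).
\end{equation}
Under \eqref{e.rule} we have $|X|=|x|-N+L$. Skorokhod's lemma gives
$L=(N^*-|x|)^+$, and the expected payoff is $x^++\frac12U(T,|x|,s)$. As with
Tanaka's equation, \eqref{e.rule} has to be understood in the weak sense; see
\cite{DY}. The following version of it is available in every filtration.

\begin{prop}\label{p.lower}
For every basket, $V(T,x,s)\ge x^++\frac12U(T,|x|,s)$.
\end{prop}

\begin{proof}
Fix $\delta>0$. Hold $q=-\epsilon\,\kappa(S)$, where the sign $\epsilon$
starts from $\sgn(x)$ and is reversed whenever $\epsilon X$ reaches $-\delta$.
If $n_t$ is the number of reversals up to time $t$, then
$\epsilon_tX_t=|x|-N_t+2\delta n_t$. The $j$-th reversal occurs when $N$ first
reaches $|x|+(2j-1)\delta$. Hence $2\delta n_T\ge(N_T^*-|x|)^+-\delta$, and
$$
\dbE|X_T|\ge\dbE[\epsilon_TX_T]\ge|x|+U(T,|x|,s)-\delta .
$$
We conclude by \eqref{e.local}.
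\end{proof}

\begin{defn}
The basket $\kappa$ is \emph{optimal at maturity $T$} if
$V(T,x,s)=x^++\frac12U(T,|x|,s)$ for all $x\in\dbR$ and $s\in\cO$.
\end{defn}

In that case \eqref{e.rule} attains the supremum, and the strategy in the
above proof is within $\delta/2$ of it. We shall work in two settings.

\medskip\noindent
{\bf (A)} $K=K_\infty$ and $\kappa\equiv\1$. Then $N=I-I_0$, where
$I=S^1+\dots+S^d$.

\smallskip\noindent
{\bf (B)} $K=K_1$, $d=2$, $c_{11}=c_{22}=\sigma^2$ and $c_{12}=\rho\sigma^2$
with $|\rho|<1$. The basket is $\kappa(s)=e_1$ if $s_1\ge s_2$ and
$\kappa(s)=e_2$ otherwise.

\section{Hitting probabilities}
\label{s.hit}

For $y>0$ let $Y:=y-N$, and let $\zeta$ be the first zero of $Y$. Thus
$P(t,y,s)=\dbP(\zeta\le t)$. For $k\in\dbR^d$ define
\begin{equation}\label{e.A}
\cA^k:=\frac12\sum_{i,j}c_{ij}s_is_j(\pa_i-k_i\pa_y)(\pa_j-k_j\pa_y).
\end{equation}
The generator of $(Y,S)$ is $\cA^{\kappa(s)}$. In both settings $P$ and $U$
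are homogeneous in $(y,s)$, of degrees $0$ and $1$. We use this to remove one
variable.

In setting (A), $Y+I$ is constant. Let $\Delta:=\{s\in\cO:\1\cdot s<1\}$, and
let $Q(t,s)$ be the probability that $S$ leaves $\Delta$ by time $t$. Then
\begin{equation}\label{e.Q}
P(t,y,s)=Q(t,s/z),\qquad z:=y+\1\cdot s.
\end{equation}

In setting (B), put
$$
M:=\log\frac{\sqrt{S^1S^2}}{Y},\qquad
R:=\frac12\Big|\log\frac{S^1}{S^2}\Big|,\qquad
\theta:=e^{M+R}=\frac{S^1\vee S^2}{Y}.
$$
Let $\sigma\,dW^+$ and $\sigma\,dW^-$ be the returns of the asset selected by
$\kappa$ and of the other one. By L\'evy's theorem, $W^\pm$ are Brownian
motions with correlation $\rho$. Before $\zeta$,
\begin{equation}\label{e.MR}
\begin{aligned}
dM&=\sigma\big(\tfrac12+\theta\big)dW^++\tfrac\sigma2\,dW^-
 +\tfrac{\sigma^2}2(\theta^2-1)\,dt,\\
dR&=\tfrac\sigma2(dW^+-dW^-)+d\Lambda,
\end{aligned}
\end{equation}
where $\Lambda$ increases only on $\{R=0\}$. So $(M,R)$ is a non-degenerate
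diffusion with smooth coefficients, reflected in a half-plane.

\begin{lem}\label{l.reg}
In both settings, $U$ and $P=-\pa_yU$ are of class $C^{1,2}$ for $t>0$, $y>0$,
$s\in\cO$, and they solve $\pa_tf=\cA^{\kappa(s)}f$. Moreover $P\to0$ as
$t\downarrow0$ and $P\uparrow1$ as $y\downarrow0$, locally uniformly in the
other variables.
\end{lem}

\begin{proof}
The function $U$ is continuous, and $U(t-u,Y_u,S_u)$ is a martingale up to
$\zeta\wedge t$ by the Markov property. In setting (A), $U/z$ is a function of
$(t,s/z)$ which is space-time harmonic for $S$ in $\Delta$. It is smooth by
interior parabolic regularity.

In setting (B), $U=\sqrt{s_1s_2}\,\widehat U(t,m,r)$. The process
$\sqrt{S^1S^2}$ is an exponential martingale times a deterministic
exponential. Up to such a deterministic factor, $\widehat U$ is therefore
space-time harmonic for \eqref{e.MR} with a smooth change of drift. By local
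regularity for the oblique derivative problem \cite{LSU,Lieberman},
$\widehat U$ is smooth up to $r=0$, and $\pa_r\widehat U=0$ there. The same is
then true of $\pa_m\widehat U$. Their even extensions in $r$ are $C^{1,2}$,
and so are $U$ and $\pa_yU$.

The equation for $U$ follows from It\^o's formula. Since $U=\int_y^\infty P$
and $\cA^{\kappa(s)}$ commutes with $\pa_y$, it also holds for $P$. The first
limit follows from Doob's inequality. Finally, $\la N\ra$ is strictly
increasing, so $N^*_t>0$ almost surely, and Dini's theorem gives the second
limit.
\end{proof}

Let $p:=-\pa_yP\ge0$. By \eqref{e.A}, $\cA^kU=\cA^0U+h(k)$, where
\begin{equation}\label{e.h}
h(k)=h(k;t,y,s):=\tfrac12\,p\;k\cdot A(s)k+k\cdot A(s)\nabla P .
\end{equation}

\begin{prop}\label{p.verify}
In both settings, consider the condition
\begin{equation}\label{e.crit}
h(k;t,y,s)\le h(\kappa(s);t,y,s)\qquad\text{for all }k\in K,\ y>0,\ s\in\cO.
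\end{equation}
If it holds for all $t\in(0,T]$, then $\kappa$ is optimal at maturity $T$.
Conversely, if $\kappa$ is optimal at maturity $T$, then it holds for $t=T$.
\end{prop}

\begin{proof}
By Lemma \ref{l.reg}, $\cA^kU-\pa_tU=h(k)-h(\kappa(s))$. Assume
\eqref{e.crit}, and take any strategy and $\e>0$. By \eqref{e.tanaka} and
It\^o's formula,
$$
U(T-t,|X_t|+\e,S_t)+\int_0^tP(T-u,\e,S_u)\,dL_u,\qquad t<T,
$$
is a non-negative local supermartingale. Therefore
$$
\dbE\int_0^TP(T-u,\e,S_u)\,dL_u\le U(T,|x|,s).
$$
Letting $\e\downarrow0$ gives $\dbE[L_T]\le U(T,|x|,s)$. Optimality follows
from \eqref{e.local} and Proposition \ref{p.lower}.

For the converse, start from $x=y>0$. Hold $q=-k$ until the exit time $\tau$
of $(t,X_t,S_t)$ from a small neighbourhood of $(0,y,s)$, and then use the
strategies of Proposition \ref{p.lower}. Since $\dbE[X_\tau]=y$, optimality
gives $\dbE[U(T-\tau,X_\tau,S_\tau)]\le U(T,y,s)$. We apply It\^o's formula
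and shrink the neighbourhood.
\end{proof}

\section{The pricing theorems}
\label{s.main}

Let us first see what has to be proved in setting (A). Suppose that
\begin{equation}\label{e.mono}
c_{ij}\ge0\quad\text{and}\quad\pa_iP\ge0\qquad\text{for all }i,j.
\end{equation}
Then $h$ is a polynomial in $k$ with non-negative coefficients. Its maximum
over $K_\infty$ is attained at $\1$, and \eqref{e.crit} holds. For one asset
the monotonicity of $P$ is automatic, because homogeneity gives
$\sum_iD_iP=yp\ge0$. For several assets this identity only controls a sum, and
we need the sign of each term.

\subsection{Main results}

\begin{thm}\label{t.main}
Let $K=K_\infty$ and $I=S^1+\dots+S^d$. Consider the statement
\begin{equation}\label{e.main}
V(T,x,s)=x^++\frac12\,\dbE\Big[\Big(\max_{t\le T}I_t-I_0-|x|\Big)^+\Big]
\quad\text{for all }x\in\dbR,\ s\in\cO,
\end{equation}
which says that the strategy $q_t=-\sgn(X_t)\1$ is optimal.

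\smallskip\noindent
{\rm(i)} If the assets are independent, or if $d=2$ and $c_{12}\ge0$, then
\eqref{e.main} holds for every $T>0$.

\smallskip\noindent
{\rm(ii)} There exists $T_0=T_0(c)>0$ such that \eqref{e.main} holds for every
$T\le T_0$ if and only if $c_{ij}\ge0$ for all $i,j$.

\smallskip\noindent
{\rm(iii)} There is a market with $d=4$ and all $c_{ij}>0$ in which
\eqref{e.main} fails for $T=1$.
\end{thm}

\begin{thm}\label{t.total}
Let $K=K_1$ and $d=2$. Suppose that the assets have the same volatility and
correlation $\rho\in(-1,1)$. Then, for all $T>0$, $x\in\dbR$ and $s\in\cO$, it
is optimal to hold $-\sgn(X_t)$ units of the more expensive asset and none of
the other. The price is
$$
V(T,x,s)=x^++\frac12\,\dbE\Big[\Big(\max_{t\le T}N_t-|x|\Big)^+\Big],
$$
where $N_0=0$ and $dN=1_{\{S^1\ge S^2\}}dS^1+1_{\{S^1<S^2\}}dS^2$.
\end{thm}

\begin{rem}\label{r.open}
These results do not cover every market. Our proof gives no explicit value of
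$T_0$. We do not know whether (iii) can occur for $d=3$, and we do not
identify the optimal strategy when \eqref{e.main} fails. For $K_1$, the cases
of unequal volatilities and of $d\ge3$ remain open.
\end{rem}

The next three subsections establish the monotonicity properties on which the
theorems rest.

\subsection{Independent assets}

We allow Brownian components here, since one is needed in the Appendix.

\begin{prop}\label{p.indep}
Let $S^1,\dots,S^d$ be independent, each of them a driftless geometric
Brownian motion or a standard Brownian motion, and let $\kappa\equiv\1$. Then
$P(t,y,s)$ is convex in $y$ and non-decreasing in each $s_i$.
\end{prop}

\begin{proof}
We first consider $dS^i=\sqrt{a_i(S^i)}\,dW^i$, where
$a_i\in C_b^\infty(\dbR)$, $a_i\ge\lambda>0$ and $0\le a_i'\le C$. Let $\phi$
be a smooth convex function on $[0,\infty)$, equal to $1-y/\delta$ near $0$
and to $0$ for $y\ge2\delta$. Then $G(t,y,s):=\dbE[\phi(Y_{t\wedge\zeta})]$
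solves
$$
\pa_tG=\cA G:=\frac12\sum_ia_i(s_i)(\pa_i-\pa_y)^2G,\qquad
G|_{y=0}=1,\qquad G|_{t=0}=\phi .
$$
For each value of $z=y+\1\cdot s$ this is a uniformly parabolic problem in a
half-space. Its coefficients are $C_b^\infty$, also in the parameter $z$. The
compatibility conditions of all orders hold, because $1-y/\delta$ is a
solution. By Schauder theory \cite[Chapter IV]{LSU}, $G$ has bounded
derivatives of all orders on $[0,T]\times[0,\infty)\times\dbR^d$.

Set $u_i:=\pa_iG$ and $\chi:=\pa_y^2G$. Differentiating the equation, we get
\begin{equation}\label{e.system}
(\pa_t-\cA)\chi=0,\qquad(\pa_t-\cB_i)u_i=\tfrac12a_i'\chi,\qquad
\cB_i:=\cA+\tfrac12a_i'(\pa_i-2\pa_y).
\end{equation}
At $t=0$ we have $\chi\ge0$ and $u_i=0$. At $y=0$ we have $u_i=0$, and the
equation for $G$ reduces to
\begin{equation}\label{e.bdry}
\chi\sum_ia_i=2\sum_ia_i\,\pa_yu_i .
\end{equation}

Fix $k>2C/\lambda$ and put
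$$
\gamma:=\tfrac12\lambda k^2,\qquad\psi(y):=1-e^{-ky},\qquad
m:=\sup_{t\le T,\,y,\,s}e^{-\gamma t}\chi^-<\infty .
$$
Then $\cB_i\psi\le-\gamma e^{-ky}$, so that $(\gamma-\cB_i)\psi\ge\gamma$. By
\eqref{e.system} and the maximum principle for bounded functions,
\begin{equation}\label{e.ui}
u_i\ge-\frac{Cm}{2\gamma}\,e^{\gamma t}\psi(y).
\end{equation}
Both sides vanish at $y=0$. We compare their derivatives there and use
\eqref{e.bdry}, which gives $\chi\ge-(Ck/\gamma)\,me^{\gamma t}$ at $y=0$. The
maximum principle for $\chi$ now yields $m\le(Ck/\gamma)\,m$. Since
$Ck/\gamma<1$, we have $m=0$. Hence $\chi\ge0$, and $u_i\ge0$ by \eqref{e.ui}.

As $\delta\downarrow0$, $G$ converges to $\dbP(\zeta\le t)$, which inherits
both properties. For a Brownian component we take $a_i\equiv1$. For a
geometric one we take $a_i(s_i)=c_{ii}s_i^2$ on $[1/n,n]$. The resulting
process agrees with $S^i$ until it leaves this interval, and we let
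$n\to\infty$.
\end{proof}

\subsection{Two assets}

Let $d=2$. In setting (B), $(M,R)$ is the process in \eqref{e.MR}. In setting
(A) we take instead
$$
M:=\log(S^2/Y),\qquad R:=\log(S^1/S^2).
$$
In both cases $(M,R)$ is a non-degenerate diffusion with smooth coefficients,
and $M$ explodes to $+\infty$ at $\zeta$. The process $R$ is a Brownian motion
with constant drift $b$ and volatility $\nu$, reflected at zero in setting
(B). Let $\mu(m,r)$ and $\alpha(m,r)$ be the drift and the variance rate of
$M$, and let $\varrho(m,r)\in(-1,1)$ be the instantaneous correlation of $M$
and $R$. We write $P=\widehat P(t,m,r)$. Note that $\widehat P$ is
non-decreasing in $t$, and that $\pa_m\widehat P=yp\ge0$.

\begin{lem}\label{l.couple}
If $\alpha$ and $\mu/\alpha$ are non-decreasing in $r$, then so is
$\widehat P$.
\end{lem}

\begin{proof}
Start $(M,R)$ from $(m,r)$ and write $dM=\mu\,dt+\sqrt\alpha\,dB$. Let $B'$ be
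a Brownian motion independent of $W$. For $r'>r$, define $R'$ by $R'_0=r'$ and
$$
dR'=b\,\vartheta\,dt+\nu\sqrt\vartheta\,
\Big(\varrho(M,R')\,dB+\sqrt{1-\varrho(M,R')^2}\,dB'\Big),\qquad
\vartheta:=\frac{\alpha(M,R)}{\alpha(M,R')} .
$$
Let $\tau$ be the minimum of $T$, $\zeta$ and the first time at which $R'=R$.
Before $\tau$ we have $\vartheta\le1$. Thus $R'$ does not explode and has a
finite limit at $\tau$. In setting (B) it is positive before $\tau$, so no
reflection is needed.

Put $t':=\int_0^t\vartheta_u\,du\le t$. The covariance rate of $(M,R')$ is
$\vartheta$ times that of the original diffusion at the point $(M,R')$. By the
equation for $\widehat P$, the drift of $\widehat P(T-t',M_t,R'_t)$ is
therefore
$$
\big(\mu(M,R)-\vartheta\,\mu(M,R')\big)\pa_m\widehat P
=\alpha(M,R)\Big(\frac\mu\alpha(M,R)-\frac\mu\alpha(M,R')\Big)
\pa_m\widehat P\le0 .
$$
Consequently
$$
Z_t:=\widehat P(T-t',M_t,R'_t)-\widehat P(T-t,M_t,R_t),\qquad t<\tau,
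$$
is a bounded local supermartingale.

We check that $Z_{\tau-}\ge0$. If $R'$ meets $R$ before $T\wedge\zeta$, this
holds because $t'\le t$. If $\tau=\zeta<T$, the first term tends to $1$ by
Lemma \ref{l.reg}. If $\tau=T<\zeta$, the second term tends to $0$. Finally,
$\dbP(\zeta=T)=0$ since $P$ is continuous in $t$. Hence
$Z_0\ge\dbE[Z_{\tau-}]\ge0$.
\end{proof}

\begin{prop}\label{p.two}
We have $\pa_r\widehat P\ge0$ in setting {\rm(B)}, and also in setting
{\rm(A)} if $c_{12}\ge0$.
\end{prop}

\begin{proof}
In setting (B), put $a:=1+\rho>0$. By \eqref{e.MR}, with $\theta=e^{m+r}$,
$$
\alpha=\sigma^2\Big(\theta^2+a\theta+\frac a2\Big),\qquad
\frac{d}{d\theta}\,\frac\mu\alpha
=\frac{a\theta^2+(a+2)\theta+a}{2(\theta^2+a\theta+a/2)^2}>0 .
$$
In setting (A), put $\theta_1:=e^{m+r}$, $\theta_2:=1+e^m$ and
$w:=\theta_1\sigma_1+\theta_2\sigma_2$. It\^o's formula gives $\alpha=|w|^2$
and $\mu=\frac12|w|^2-w\cdot\sigma_2$. Hence
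$\pa_{\theta_1}\alpha=2w\cdot\sigma_1\ge0$, and
$$
\alpha^2\,\pa_{\theta_1}\frac\mu\alpha
=2(w\cdot\sigma_1)(w\cdot\sigma_2)-c_{12}|w|^2
=c_{12}|w|^2+2\theta_1\theta_2\det c\ge0 .
$$
In both cases Lemma \ref{l.couple} applies.
\end{proof}

\subsection{Estimates for short maturities}

We return to setting (A) with any $d$, and work with the function $Q$ of
\eqref{e.Q}. Let $\cL:=\frac12\sum c_{ij}s_is_j\pa_i\pa_j$ and
$$
\cL_if:=\frac{\cL(s_if)}{s_i}=\cL f+\sum_jc_{ij}D_jf,\qquad
\cL_{ij}f:=\frac{\cL(s_is_jf)}{s_is_j}.
$$
Set
$$
g:=\sum_jD_jQ,\qquad u_i:=\pa_iQ-g .
$$
By \eqref{e.Q}, $\pa_iP(t,y,s)=z^{-1}u_i(t,s/z)$. So our aim is to prove that
$u_i\ge0$. Since $Q=1$ on the face $\{\1\cdot s=1\}$, the derivatives $\pa_jQ$
are all equal there, and $u_i$ vanishes on this face. The operators $D_j$
commute with $\cL$. Hence $D_jQ$, $g$ and $D_jg$ solve $\pa_tf=\cL f$, and
\begin{equation}\label{e.u}
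(\pa_t-\cL_i)u_i=\sum_jc_{ij}D_jg .
\end{equation}
We shall see that the right hand side can be negative only in a thin layer
along the face.

We use the coordinates $\ell:=-\log(\1\cdot s)$ and $\log(s_j/s_d)$, $j<d$. In
them $\Delta$ is the half-space $\{\ell>0\}$, and $\sum_jD_j=-\pa_\ell$. The
operators $D_j$, $\cL$, $\cL_i$ and $\cL_{ij}$ have $C_b^\infty$ coefficients,
and the last three are uniformly elliptic. Their coefficient of $\pa_\ell^2$
is $v^2/2$, where $v^2:=s\cdot cs/(\1\cdot s)^2$ lies between two positive
constants. Put $\xi:=\ell/\sqrt t$. If $\cL'$ is one of these three operators
and $f$ is a function of one variable, then
\begin{equation}\label{e.profile}
t(\pa_t-\cL')f(\xi)=-\tfrac12\xi f'-\tfrac12v^2f''+O(\sqrt t)|f'|+O(t)|f| .
\end{equation}

Below, $C$ and $\beta$ are positive constants which depend only on $c$ and may
change from line to line. The process $\ell(S)$ has bounded drift and
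volatility, so $Q\le Ce^{-\beta\xi^2}$ for $t\le2$. The interior and boundary
Schauder estimates on cylinders of radius $\sqrt t/2$ then give, for spatial
derivatives $\pa^n$ of order $n\le4$ in the new coordinates,
\begin{equation}\label{e.schauder}
|\pa^nQ|\le Ct^{-n/2}e^{-\beta\xi^2},\qquad|\pa_tQ|\le C/t,\qquad t\le2 .
\end{equation}

We need a maximum principle which tolerates the singularity at $t=\ell=0$.

\begin{lem}\label{l.max}
Let $T_0\le1$ and $\xi_0\ge0$. Let $w$ be smooth on
$\{0<t\le T_0,\ \xi\ge\xi_0\}$, with $(\pa_t-\cL)w\ge0$, and with $w\ge0$ on
$\{\xi=\xi_0\}$. Suppose that $w^-\le\e(t)\,t^{-1}e^{-\beta\xi^2}$, where $\e$
is bounded and $\e(0+)=0$. Then $w\ge0$.
\end{lem}

\begin{proof}
Fix $(t,s)$ in this region, let $\zeta$ be the exit time of $S$ from $\Delta$,
and let $0<r<t/2$. The process $w(t-u,S_u)$, $u\le t-r$, stopped on
$\{\xi=\xi_0\}$, is a local supermartingale which is bounded below. Hence
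\begin{equation}\label{e.stop}
w(t,s)\ge-\frac{\e(r)}r\,
\dbE\Big[e^{-\beta\ell(S_{t-r})^2/r};\ \zeta>t-r\Big].
\end{equation}
By Jensen's inequality, $\log(I_u/I_0)$ dominates a convex combination of the
$\log(S^j_u/S^j_0)$. This is a Gaussian variable with mean at least $-Cu$ and
variance at least $u/C$. Therefore $Q(a^2,\cdot)\ge1/C$ on $\{\ell\le a\}$ for
$a\le1$. By the Markov property and \eqref{e.schauder},
$$
\dbP\big(\ell(S_{t-r})\le a,\ \zeta>t-r\big)
\le C\,\dbP(t-r<\zeta\le t-r+a^2)\le Ca^2/t .
$$
For $a>1$ the resulting bound is trivial. So the expectation in \eqref{e.stop}
is at most $Cr/t$, and we let $r\downarrow0$.
\end{proof}

\begin{lem}\label{l.layer}
Let $\varphi$ be the standard normal density. As $t\downarrow0$, uniformly on
$\Delta$,
\begin{equation}\label{e.layer}
t\,\pa_jg=2v^{-3}\xi\,\varphi(\xi/v)+o(1).
\end{equation}
Moreover, $\pa_jg\ge0$ on $\{\xi\ge1\}$ for all sufficiently small $t$.
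\end{lem}

\begin{proof}
We first bound $u_j$ uniformly in $s_j$. Let $\Theta:=e^{-\beta\xi^2}$. By
\eqref{e.profile},
$$
t(\pa_t-\cL_j)\Theta
=\beta\big[(1-2\beta v^2)\xi^2+v^2+O(\sqrt t)\,\xi+O(t)\big]\Theta
\ge\Theta/C
$$
if $\beta$ and then $t$ are small enough. By \eqref{e.schauder}, the right
hand side of \eqref{e.u} is bounded by $C\Theta/t$, and
$|s_ju_j|\le C\Theta/\sqrt t$. We apply Lemma \ref{l.max} with $\xi_0=0$ to
$s_j(C'\Theta\pm u_j)$, for a large constant $C'$, and obtain
$|u_j|\le C'\Theta$. Since $u_j$ vanishes on the face, the Schauder estimates
for \eqref{e.u} give $|\pa_\ell u_j|\le Ct^{-1/2}e^{-\beta\xi^2}$.

Now $\pa_jg=(1-\pa_\ell)\pa_jQ$ and $\pa_jQ=u_j-\pa_\ell Q$. Therefore
\begin{equation}\label{e.gj}
|\pa_jg-\pa_\ell^2Q|\le Ct^{-1/2}e^{-\beta\xi^2},\qquad
t\,|\pa_jg|\le Ce^{-\beta\xi^2}.
\end{equation}
It is thus enough to prove \eqref{e.layer} for $t\,\pa^2_\ell Q$, along
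sequences $(t_n,s_n)$ with $t_n\to0$ and $\xi$ bounded. Rescale time by $t_n$
and space by $\sqrt{t_n}$, around the projection of $s_n$ on $\{\ell=0\}$.
Along a subsequence, the second order coefficients converge to constants and
the first order ones to zero. By \eqref{e.schauder}, the rescaled functions
converge with two spatial derivatives, locally uniformly up to the boundary
for positive times. The limit is a bounded solution of the constant
coefficient equation, with boundary value $1$ and initial value $0$. By
uniqueness it equals $2\int_{\xi/v}^\infty\varphi$. Differentiating twice
gives \eqref{e.layer}.

By \eqref{e.layer}, $t(\pa_jg)^-=o(1)$ uniformly. Taking the geometric mean
with \eqref{e.gj}, we get $t(\pa_jg)^-\le o(1)\,e^{-\beta\xi^2}$. Also
$\pa_jg>0$ on $\{\xi=1\}$ for small $t$. The last claim follows from Lemma
\ref{l.max} with $w=D_jg$ and $\xi_0=1$.
\end{proof}

\begin{prop}\label{p.short}
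If all $c_{ij}\ge0$, there is $T_0>0$ such that $\pa_iP(t,y,s)\ge0$ for all
$i$, $t\le T_0$, $y>0$ and $s\in\cO$.
\end{prop}

\begin{proof}
Choose a smooth $\psi\ge0$ with $\psi(\xi)=\xi^2$ on $[0,1]$ and $\psi=0$ on
$[2,\infty)$. For $\delta>0$ put
$$
w:=s_iu_i-\delta\,\psi(\xi)\sum_jc_{ij}s_is_j .
$$
By \eqref{e.u},
$$
t(\pa_t-\cL)w=\sum_jc_{ij}s_is_j
\big[\,t\,\pa_jg-\delta\,t(\pa_t-\cL_{ij})\psi(\xi)\big].
$$
We claim that each bracket is non-negative for small $t$. On $\{1\le\xi\le2\}$,
$t\,\pa_jg$ has a positive lower bound by \eqref{e.layer}, while
$t(\pa_t-\cL_{ij})\psi$ is bounded by \eqref{e.profile}. We fix $\delta$ so
small that the claim holds there. On $\{\xi\le1\}$ the bracket is at least
$\delta v^2-o(1)$. On $\{\xi\ge2\}$ it equals $t\,\pa_jg$, which is
non-negative by Lemma \ref{l.layer}.

Finally, $w=0$ on the face and $|w|\le Ct^{-1/2}e^{-\beta\xi^2}$. Lemma
\ref{l.max} gives $w\ge0$, and so $u_i\ge0$.
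\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

(i) For independent assets, \eqref{e.mono} holds for all $t$ by Proposition
\ref{p.indep}. If $d=2$ and $c_{12}\ge0$, Proposition \ref{p.two} gives
$D_1P=\pa_r\widehat P\ge0$. Exchanging the assets gives $D_2P\ge0$. In both
cases Proposition \ref{p.verify} yields \eqref{e.main}.

(ii) Sufficiency follows in the same way from Proposition \ref{p.short}. For
necessity, suppose that $c_{12}<0$. Take $s=(1,1,\e,\dots,\e)$ and
$q=(-1,1,\dots,1)$. For small $\e$ we have $q\cdot A(s)q>\1\cdot A(s)\1$. As
$T\downarrow0$, Brownian scaling gives
$$
\dbE\big[(q\cdot(S_T-s))^+\big]\sim\sqrt{\frac{T\,q\cdot A(s)q}{2\pi}},\qquad
\frac12\,\dbE\Big[\max_{t\le T}I_t-I_0\Big]
\sim\sqrt{\frac{T\,\1\cdot A(s)\1}{2\pi}} .
$$
So \eqref{e.main} fails at $x=0$ for all small $T$.

(iii) This is proved in the Appendix. \qed

\subsection{Proof of Theorem \ref{t.total}}

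We verify \eqref{e.crit} in setting (B). By symmetry we may assume
$s_1\ge s_2$. Then
$$
D_1P=\tfrac12(\pa_m+\pa_r)\widehat P,\qquad
D_2P=\tfrac12(\pa_m-\pa_r)\widehat P .
$$
By \eqref{e.h}, $h(\pm e_i)=\sigma^2\big(\frac12s_i^2p\pm s_iH_i\big)$, where
$$
H_1=\frac{1+\rho}2\,\pa_m\widehat P+\frac{1-\rho}2\,\pa_r\widehat P,\qquad
H_2=\frac{1+\rho}2\,\pa_m\widehat P-\frac{1-\rho}2\,\pa_r\widehat P .
$$
We know that $\pa_m\widehat P\ge0$, and $\pa_r\widehat P\ge0$ by Proposition
\ref{p.two}. Hence $|H_2|\le H_1$, and $h(e_1)$ is the largest of the four
numbers $h(\pm e_i)$. Since $h$ is convex, it is the maximum of $h$ over
$K_1$. Proposition \ref{p.verify} completes the proof. \qed

\section{Appendix}

We prove Theorem \ref{t.main}(iii). Suppose, to the contrary, that
\eqref{e.main} holds for $T=1$ in every market with $d=4$ and all $c_{ij}>0$.
By Proposition \ref{p.verify} we have $h(-\1)\le h(\1)$, that is,
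$\1\cdot A(s)\nabla P\ge0$. Hence the law of $N_1^*$ is stochastically
non-decreasing when the initial prices follow the flow
\begin{equation}\label{e.flow}
\dot s_i=s_i\,\sigma_i\cdot\sum_js_j\sigma_j .
\end{equation}
We contradict this in a market with two time scales.

\subsection{A market with two time scales}

Let $W^0,W^1,W^2$ be independent Brownian motions, corresponding to the
vectors $e_0,e_1,e_2$, and put $\lambda:=\frac14e_1+e_2$. There are two slow
assets, namely $W^0$ and the solution of $dJ=J\,dW^2$, $J_0=j$. There are two
fast assets, with volatility vectors $e_1/\delta$ and $\lambda/\delta$ and
initial prices $\delta a$ and $\delta b$. Let $F$ be the sum of the fast
assets.

This market is a limit of the markets above. Indeed, replace $W^0$ by an asset
with price $n$ and volatility vector $e_0/n$. Then perturb the directions of
the four volatility vectors in $\dbR^4$, so that they become linearly
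independent and have positive coordinates. As $n\to\infty$ and the
perturbation vanishes, the flows \eqref{e.flow} and the laws of $N^*_1$
converge. Stochastic order is preserved under weak limits. Therefore, in our
market, $P(1,\cdot)$ is non-decreasing along the following flow, in which time
has been rescaled by $\delta$:
\begin{equation}\label{e.flow2}
j'=\delta j(j+b),\qquad a'=a\Big(a+\frac b4\Big),\qquad
b'=b\Big(j+\frac a4+|\lambda|^2b\Big).
\end{equation}

Let $P^0(t,y,j)$ be the hitting probability for the slow assets alone. For
$t>0$ it is smooth up to $y=0$, and it solves the non-degenerate equation
$$
\pa_tP^0=\tfrac12\pa_y^2P^0+\tfrac12j^2(\pa_j-\pa_y)^2P^0 .
$$
By Proposition \ref{p.indep}, $\pa_y^2P^0\ge0$ and $\pa_jP^0\ge0$. The strong
maximum principle gives $\pa_y^2P^0>0$ for $y>0$. As in \eqref{e.system},
$\pa_jP^0$ is then a strict supersolution which vanishes at $y=0$. Fix $\e>0$.
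Hopf's lemma and the equation at $y=0$ give
\begin{equation}\label{e.gamma}
\gamma:=\pa_y\pa_jP^0(1,0,\e)>0,\qquad
\pa_y^2P^0(1,0,\e)=\frac{2\e^2}{1+\e^2}\,\gamma .
\end{equation}

We now expand the probability $P$ that $N$ reaches the level $\delta y$ by
time $1$. Here $\delta\downarrow0$, $j\to\e$, and $(a,b)$ converges in
$(0,\infty)^2$. Let $\tau$ be the minimum of $\zeta$, $\delta$ and the first
time at which $|W^0|+|J-j|=\e/2$. The last of these times precedes $\delta$
with probability $o(\delta^2)$. Moreover, $\sqrt F$ is a supermartingale and
\begin{equation}\label{e.decay}
\dbE\big[(F_{\delta^2u}/\delta)^{1/2}\big]\le Ce^{-u/8}.
\end{equation}
So $\sup_{t\ge\delta}F_t\le\delta^3$ outside an event of probability
$o(\delta^2)$. Up to $\tau$, the process $(1-t,Y_t,J_t)$ stays in a compact set
on which $P^0$ is smooth. It follows that
$P=\dbE[P^0(1-\tau,Y_\tau,J_\tau)]+o(\delta^2)$. By It\^o's formula,
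$$
P=P^0(1,\delta y,j)+\dbE\int_0^\tau\Big[\tfrac12\pa_y^2P^0\,d\la F\ra
+(\pa_y^2-\pa_y\pa_j)P^0\,d\la F,J\ra\Big]+o(\delta^2).
$$

In the time $u=t/\delta^2$, the fast assets divided by $\delta$ become
geometric Brownian motions $Z^1,Z^2$. They start from $a,b$ and have
volatility vectors $e_1,\lambda$. Also
$$
d\la F\ra=\delta^2|Z^1e_1+Z^2\lambda|^2du,\qquad
d\la F,J\ra=\delta^2JZ^2du .
$$
Keeping the notation $W$ for the rescaled Brownian motion, we see that
$\tau/\delta^2$ converges to the first time $\zeta_\e$ at which
$W^0+\e W^2+Z^1+Z^2-a-b$ reaches $y$.

We may pass to the limit in the integral. Indeed, before $\tau$ we have
$Y\ge0$, so $Z^1+Z^2$ is bounded by $y+a+b$ plus the absolute rescaled
increments of the slow assets. All moments of this bound grow polynomially in
$u$, uniformly in $\delta$ and $\e\le1$. By \eqref{e.decay} and H\"older's
inequality, the second moments of the integrands decay exponentially in $u$.
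Using \eqref{e.gamma}, we obtain
\begin{equation}\label{e.expand}
P=P^0(1,\delta y,j)-\delta^2\gamma\e\,G_\e(a,b)+o(\delta^2),
\end{equation}
where
$$
G_\e(a,b):=\frac1{1+\e^2}\,\dbE\int_0^{\zeta_\e}
\Big[(1-\e^2)Z^2_u-\e\,|Z^1_ue_1+Z^2_u\lambda|^2\Big]du .
$$
The same bounds show that $G_\e(a,b)$ is continuous in $(\e,a,b)$, up to
$\e=0$.

\subsection{The contradiction}

Let $L$ be large, and put $y:=L^{2/3}$ and $b_0:=e^{-L}$. We run
\eqref{e.flow2} on $[0,\frac12]$, starting from $(j,a,b)=(\e,1,b_0)$. Over
this interval the first term of \eqref{e.expand} increases by
$$
\delta^2\gamma\e\,y\int_0^{1/2}(\e+b(r))\,dr+o(\delta^2).
$$
Since $P$ does not decrease, we may divide by $\delta^2\gamma\e$, let
$\delta\downarrow0$ and then $\e\downarrow0$, to get
\begin{equation}\label{e.contra}
G_0\big(a(\tfrac12),b(\tfrac12)\big)-G_0(1,b_0)\le y\int_0^{1/2}b(r)\,dr .
\end{equation}
Here $(a,b)$ solves \eqref{e.flow2} with $j=0$. As $L\to\infty$, uniformly on
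$[0,\frac12]$,
$$
a(r)\to(1-r)^{-1},\qquad b(r)/b_0\to(1-r)^{-1/4}.
$$
Thus the right hand side of \eqref{e.contra} is $O(b_0L^{2/3})$.

Taking $Z^2$ as num\'eraire, we have $G_0(a,b)=b\,\widetilde\dbE[\zeta_0]$.
Under the new measure $W^0$ is a Brownian motion, $\log Z^1$ has drift
$-\frac14$, and $\log Z^2$ has drift $\frac12|\lambda|^2$. On time intervals
of length $O(L)$, both $W^0$ and $Z^1$ are $o(y)$ in probability. Since
$\log b=-L+O(1)$, it follows that $\zeta_0/L\to2/|\lambda|^2$ in probability.
The convergence also holds in mean, because for $u\ge8L$,
$$
\widetilde\dbP(\zeta_0>u)\le
\widetilde\dbP\big(Z^2_u<y+a+b+|W^0_u|\big)\le Ce^{-u/C}.
$$
So the left hand side of \eqref{e.contra} equals
$$
\big(2^{1/4}-1+o(1)\big)\frac{2b_0L}{|\lambda|^2}.
$$
For large $L$ this contradicts \eqref{e.contra}, and Theorem
\ref{t.main}(iii) follows. \qed

\end{document}
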